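\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Lo}{\mathscr{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Least prime ideals and Weil's quadratic form]
{Least prime ideals in the Chebotarev density theorem and Weil's quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a Galois extension of number fields. We show that, once the
discriminant $d_L$ is large, every conjugacy class $\CC$ is the Artin symbol of
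an unramified prime of degree one and norm at most $(\log d_L)^2/|\CC|$. We also
show, for every extension, that the least norms added up over the whole Galois
group total at most $(2\log d_L+5[L:\QQ])^2$. The order of this bound is optimal
up to a factor $\log\log d_L$. We take as input the recent proofs of the extended
Riemann hypothesis and of Artin's holomorphy conjecture. The new ingredient is a
test vector for Weil's quadratic form which treats all classes at once, each at
its own scale.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $L/K$ is a Galois extension of number fields with group $\GG$, and
$\CC$ is a conjugacy class of $\GG$. We write $d_L$ for the absolute discriminant
of $L$, $n_L$ for its degree over $\QQ$, $N$ for the absolute norm, and
$\sigma_\pp$ for the Artin symbol of a prime $\pp$ of $K$ unramified in $L$. By
Chebotarev's theorem, the primes with $\sigma_\pp=\CC$ have density
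$|\CC|/|\GG|$. We are concerned with the size of the first of them.

Lagarias, Montgomery, and Odlyzko \cite{LMO} found such a prime with
$N\pp\le d_L^B$ for $L\ne\QQ$, where $B$ is absolute. For large $d_L$, Zaman
\cite{Z} obtained $B=40$, and Kadiri, Ng, and Wong \cite{KNW} obtained $B=16$.
See \cite{AK,KW} for exponents valid for all fields. Much more has long been known
to follow from the extended Riemann hypothesis (ERH). Under it, Lagarias and
Odlyzko \cite{LO} proved $N\pp\ll(\log d_L)^2$, and Bach and Sorenson \cite{BS}
found a prime of degree one with
\begin{equation}\label{BS}
 N\pp\le(1+o(1))(\log d_L+2n_L)^2
 \quad\text{and}\quad
 N\pp\le(4\log d_L+2.5n_L+5)^2 .
\end{equation}
The term $2n_L$ is not of lower order, since $n_L\asymp\log d_L$ in a class field
tower. Greni\'e and Molteni \cite{GM} gave the bound
$(1.075\log d_L+2|\GG|/|\CC|+15)^2$, without the condition on the degree of $\pp$.
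Abelian extensions of $\QQ$ are studied further in \cite{LLS,CMQR}. Assuming also
Artin's holomorphy conjecture, Murty, Murty, and Saradha \cite{MMS} and
Bella\"iche \cite{Be} obtained savings for large classes. Under the same two
hypotheses, Fiorilli and Jouve \cite{FJ} established V.~K.~Murty's conjectured
bound $N\pp\ll(\log d_L)^2/|\CC|$, with an unspecified constant.

Both hypotheses were proved in late 2026, by methods originating in work of
OpenAI. We quote them from Liu \cite{L2} as Theorem \ref{ERH} below; see also
\cite{L1} for the history. The bounds of the last paragraph are therefore the ones
to improve. Our main result is the following.

\begin{theorem}\label{mainthm}
Let $L/K$ be a Galois extension of number fields and let $\CC$ be a conjugacy
class of $\Gal(L/K)$. If $d_L$ exceeds an absolute, effectively computable
constant, then $K$ has a prime ideal $\pp$ of degree one, unramified in $L$, with
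$\sigma_\pp=\CC$ and
\[
 N\pp\le\frac{(\log d_L)^2}{|\CC|}.
\]
\end{theorem}

The method also shows that a quantity of size $(\log d_L)^2$ bounds the least
primes of all the classes \emph{added together}. Call a prime $\pp$ of $K$
\emph{admissible} if $N\pp$ is a rational prime and the primes of $L$ above $\pp$
are unramified over $\QQ$. Let $P(\CC)$ be the least norm of an admissible prime
with $\sigma_\pp=\CC$, and put
\[
 \mathscr{P}(L/K)=\sum_{\CC}|\CC|\,P(\CC).
\]

\begin{theorem}\label{sumthm}
For every Galois extension of number fields $L/K$,
\begin{equation}\label{sumexplicit}
 \mathscr{P}(L/K)\le(2\log d_L+5n_L)^2 .
\end{equation}
If $d_L$ is sufficiently large, then, with an absolute implied constant,
\begin{equation}\label{sumasymp}
 \mathscr{P}(L/K)^{1/2}\le\log d_L+O\Big(|\GG|\log\frac{\log d_L}{|\GG|}\Big).
\end{equation}
In particular, $\mathscr{P}(L/K)\le(1+o(1))(\log d_L)^2$ as
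$d_L^{1/|\GG|}\to\infty$.
\end{theorem}

By Minkowski's inequality, the right side of \eqref{sumexplicit} is smaller than
the explicit bound in \eqref{BS}, which concerns a single prime. Even a bound
$O((\log d_L)^2/|\DD|)$ for the least prime in every union of classes $\DD$ would
only give $\mathscr{P}(L/K)\ll(\log d_L)^2\log(2|\GG|)$.

Our last theorem limits the room for further improvement.

\begin{theorem}\label{lowerthm}
\begin{itemize}
\item[(i)] For $L=\QQ(\zeta_q)$, as the prime $q$ tends to infinity,
\[
 \mathscr{P}(L/\QQ)\ge\Big(\frac12+o(1)\Big)\frac{(\log d_L)^2}{\log\log d_L}.
\]
\item[(ii)] There are an absolute constant $c>0$ and abelian extensions
$L/\QQ(i)$ of arbitrarily large degree with the following property. For each
integer $1\le M\le c|\GG|$, there is a set $\DD\subset\GG$ of $M$ elements such
that every unramified prime with Artin symbol in $\DD$ satisfies
\[
 N\pp\ge\frac{c\,(\log d_L)^2}{M(\log\log d_L)^2}.
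\]
\end{itemize}
\end{theorem}

Part (ii) should be compared with Theorem \ref{setthm}, which extends Theorem
\ref{mainthm} to unions of classes. Its construction follows ideas of Fiori
\cite{F} and Sardari \cite{Sa}.

\medskip
\noindent{\it Remarks}.
(i) The proofs of Theorem \ref{ERH} are very recent preprints, and we use that
theorem as a black box. Every other result that we use is classical. Theorems
\ref{mainthm} and \ref{sumthm} need Theorem \ref{ERH} only for the extension $L/K$
in question, and Theorem \ref{lowerthm} does not need it.

(ii) For $g\in\CC$, the number $P(\CC)$ is the least $p$ for which some prime
$\PP\mid p$ of $L$, unramified over $\QQ$, satisfies
$g\alpha\equiv\alpha^p\pmod{\PP}$ for all $\alpha\in\mathcal{O}_L$. It thus depends
only on $L$ and $g$. Taking $K=L^{\Aut(L)}$, we may replace $|\CC|$ in Theorem
\ref{mainthm} by the size of the class of $g$ in $\Aut(L)$ (compare \cite{FJ}).
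Taking $K=L^{\langle g\rangle}$, we see that the bound $N\pp\le(\log d_L)^2$ needs
only the Riemann hypothesis for $\zeta_L(s)$.

(iii) We do not determine the exact maximal order of the least prime. For
$|\CC|=1$, Fiori \cite{F} has examples with
$N\pp\gg(\log d_L\log\log\log d_L/\log\log d_L)^2$. A uniform upper bound
$o((\log d_L)^2)$ would improve the order of Ankeny's bound for the least
quadratic non-residue, and we have not obtained one. Nor do we claim that the
power of $|\CC|$ is optimal for single classes of large size.

\section{A positivity inequality via Weil's explicit formula}

From now on $\Lo=\log d_L$, $n=n_L$, and $t_+=\max(t,0)$. Euler's constant is
denoted by $\gamma_0$, and
\[
 \kappa=\gamma_0+\log2\pi=2.41509\ldots .
\]

\subsection{Weil's quadratic form}

The letter $\chi$ runs over the irreducible characters of $\GG$. We require the
following result.

\begin{theorem}[Artin holomorphy and ERH, \cite{L2}]\label{ERH}
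The completed Artin $L$-function of $\chi$ is entire, except for simple poles at
$s=0$ and $s=1$ when $\chi$ is trivial. All its zeros have the form
$\frac12+i\gamma_\chi$ with $\gamma_\chi$ real.
\end{theorem}

Let $A_\chi=d_K^{\chi(1)}N\mathfrak{f}(\chi)$, where $\mathfrak{f}(\chi)$ is the
Artin conductor. For a real place $v$ of $K$, let $c_v\in\GG$ be a complex
conjugation above $v$ (possibly trivial). For a prime $\pp$ with inertia group $I$
and Frobenius element $\varphi$, let $\chi(\pp^m)$ be the mean of $\chi$ over
$\varphi^mI$.

Let $F:\RR\to\RR$ be continuous, piecewise smooth, and compactly supported, and put
$\widehat F(t)=\int_\RR F(u)e^{itu}\,du$. Weil's explicit formula \cite{W}, with the
archimedean terms written as in Poitou \cite{P}, states that
\begin{align*}
 \sum_{\gamma_\chi}\widehat F(\gamma_\chi)
 ={}&\mathbf 1_{\chi=1}\int_\RR 2F(u)\cosh\frac u2\,du+F(0)\log A_\chi\\
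 &-n_K\chi(1)\mathcal A(F)-\sum_{v\text{ real}}\chi(c_v)\mathcal B(F)\\
 &-\sum_{\pp}\sum_{m\ge1}\frac{\log N\pp}{N\pp^{m/2}}
 \Big(\chi(\pp^m)F(m\log N\pp)+\overline{\chi(\pp^m)}F(-m\log N\pp)\Big).
\end{align*}
Here zeros are counted with multiplicity, and
\begin{align*}
 \mathcal A(F)&=(\gamma_0+\log8\pi)F(0)
   -\int_0^\infty\frac{2F(0)-F(u)-F(-u)}{4\sinh(u/2)}\,du,\\
 \mathcal B(F)&=\int_0^\infty\frac{F(u)+F(-u)}{4\cosh(u/2)}\,du .
\end{align*}
For $g\in\GG$, define
$W_g(F)=\sum_\chi\overline{\chi}(g)\sum_{\gamma_\chi}\widehat F(\gamma_\chi)$. Then
\begin{equation}\label{Wg}
\begin{split}
 W_g(F)={}&\int_\RR 2F(u)\cosh\frac u2\,du+a_gF(0)
   -\mathbf 1_{g=1}\,n\mathcal A(F)-r_g\mathcal B(F)\\
 &-\sum_{\pp,m}\frac{\log N\pp}{N\pp^{m/2}}
 \Big(w_g(\pp^m)F(m\log N\pp)+w_{g^{-1}}(\pp^m)F(-m\log N\pp)\Big),
\end{split}
\end{equation}
where
\[
 a_g=\sum_\chi\overline\chi(g)\log A_\chi,\quad
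 r_g=\sum_{v\text{ real}}\sum_\chi\overline\chi(g)\chi(c_v),\quad
 w_g(\pp^m)=\sum_\chi\overline\chi(g)\chi(\pp^m).
\]
These coefficients have fixed signs.

\begin{lemma}\label{signs}
\begin{itemize}
\item[(i)] We have $w_g(\pp^m)\ge0$ and $\sum_gw_g(\pp^m)=|\GG|$. If $\pp$ is
unramified in $L$, then $w_g(\pp)=0$ for $g\notin\sigma_\pp$.
\item[(ii)] We have $r_g\ge0$ and $\sum_gr_g\le n$.
\item[(iii)] We have $a_1=\Lo$, and $a_g\le0$ for $g\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
The sum $\sum_\chi\overline\chi(g)\chi(s)$ equals the order of the centraliser of
$s$ if $g$ is conjugate to $s$, and vanishes otherwise. This gives (i) and (ii).
The identity $a_1=\Lo$ is the conductor-discriminant formula. For $g\ne1$, we have
$a_g=\sum_\pp\mathrm{ar}_\pp(g^{-1})\log N\pp$, where
$\mathrm{ar}_\pp=\sum_\chi\mathrm{ord}_\pp(\mathfrak f(\chi))\chi$. This character
is induced from the Artin character of a decomposition group at $\pp$, which is
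non-positive away from the identity \cite[Ch.~VI, \S\S2--3]{Se}. The formula for an
induced character now gives $\mathrm{ar}_\pp(g^{-1})\le0$.
\end{proof}

A \emph{test vector} is a family $f=(f_g)_{g\in\GG}$ of real, compactly supported,
piecewise smooth functions on $\RR$, which may have jumps. We write
\[
 (\phi\star\phi')(u)=\int_\RR\phi(u+v)\phi'(v)\,dv,\qquad
 I_\pm(f)=\sum_g\int_\RR f_g(u)e^{\pm u/2}\,du .
\]
For test vectors $f$ and $h$, Weil's form is
\[
 Q(f,h)=\sum_{g,s\in\GG}W_{gs^{-1}}(f_g\star h_s).
\]
The first term on the right of \eqref{Wg} contributes
\begin{equation}\label{polar}
 I_+(f)I_-(h)+I_-(f)I_+(h)
\end{equation}
to $Q(f,h)$.

\begin{lemma}\label{weil}
\begin{itemize}
\item[(i)] For all test vectors $f$ and $h$, we have $2Q(f,h)\le Q(f,f)+Q(h,h)$.
\item[(ii)] If every $f_g$ is non-negative, then
\[
 Q(f,f)\le2I_+(f)I_-(f)
 +\sum_g\Big(\Lo\cdot(f_g\star f_g)(0)-n\mathcal A(f_g\star f_g)\Big).
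\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\pi_\chi$ be a unitary representation with character $\overline\chi$, and
put $T_\chi(f,t)=\sum_g\widehat{f_g}(t)\pi_\chi(g)$. For real $t$, the transform
of $f_g\star h_s$ is $\widehat{f_g}(t)\overline{\widehat{h_s}(t)}\ll(1+t^2)^{-1}$.
By Theorem \ref{ERH}, we therefore have the absolutely convergent expansion
\[
 Q(f,h)=\sum_\chi\sum_{\gamma_\chi}
 \tr\big(T_\chi(f,\gamma_\chi)\,T_\chi(h,\gamma_\chi)^*\big).
\]
Hence $Q(h,f)=\overline{Q(f,h)}$ and $Q(f-h,f-h)\ge0$. Since $Q$ is real by
\eqref{Wg}, the claim follows.

(ii) All the functions $f_g\star f_s$ are non-negative. By Lemma \ref{signs}, the
terms of \eqref{Wg} involving $w$, $r$, or $a_{gs^{-1}}$ with $g\neq s$ are then
non-positive, and we discard them.
\end{proof}

\subsection{A test vector for all classes at once}

For $\tau>0$, let
\[
 \eta(\tau)=\log(1+\tau)+\tau\log(1+1/\tau),
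\]
and let $\eta(0)=0$. Since $\eta'(\tau)=\log(1+1/\tau)$, the function $\eta$ is
increasing and concave. Also $\eta(\tau)\le\log(1+\tau)+1$.

\begin{lemma}\label{arch}
For $\tau\ge0$, let $F_\tau(u)=\big((1+\tau)e^{-|u|/2}-e^{|u|/2}\big)_+$. Then
$F_\tau(0)=\tau$ and $\mathcal A(F_\tau)=\kappa\tau-\eta(\tau)$.
\end{lemma}

\begin{proof}
For $u>0$, we have
\[
 \frac{F_\tau(0)-F_\tau(u)}{2\sinh(u/2)}
 =\frac{\tau}{e^{u/2}+1}+\min\Big(1,\frac{\tau}{e^u-1}\Big).
\]
The two terms on the right have integrals $\tau\log4$ and $\eta(\tau)$ over
$(0,\infty)$.
\end{proof}

Let $g\mapsto\tau_g$ be a non-negative class function on $\GG$, not identically
zero. We attach to it the parameters
\begin{equation}\label{parameters}
 z=\sum_g\tau_g,\qquad y=1+z,\qquad X_g=y(1+\tau_g),\qquad
 R=\sum_g\log(1+\tau_g),
\end{equation}
and the weights
\[
 b_g(u)=\operatorname{meas}\{v\in[0,\log y]:\ \log y\le u+v\le\log X_g\}.
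\]
The weight $b_g$ depends only on the class of $g$, and it vanishes identically if
$\tau_g=0$. As $X_g\le y^2$, we have
\begin{equation}\label{bbounds}
 b_g(u)\le(\log X_g-u)_+,\qquad
 b_g(u)\le b(u):=\big(\min(u,2\log y-u)\big)_+\le\log y .
\end{equation}
The following inequality gives a lower bound for the sum
\[
 S=|\GG|\sum_{\pp\text{ admissible}}b_{\sigma_\pp}(\log N\pp)\log N\pp ,
\]
which detects the primes of norm less than $X_g$ in the class of $g$.

\begin{theorem}\label{key}
With the notation above,
\begin{equation}\label{keyineq}
\begin{split}
 (z-R)(z-\log y)\le{}& z(\Lo-\kappa n)
 +\frac n2\Big(\eta(z)+\sum_g\eta(\tau_g)\Big)\\
 &+S+\EE_1+\EE_2+\EE_3,
\end{split}
\end{equation}
where
\[
 \EE_1=n\Big(\log^2y+\frac{\pi^2}{24}\Big),\quad
 \EE_2=2\Lo\log y,\quad
 \EE_3=n\sum_p\sum_{j\ge2}(\log p)\max_gb_g(j\log p).
\]
\end{theorem}

\begin{proof}
We apply Lemma \ref{weil} to
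\[
 f_g(u)=e^{u/2}\,\mathbf 1_{[\log y,\,\log X_g]}(u),\qquad
 h_g(u)=\mathbf 1_{g=1}\cdot ye^{-u/2}\,\mathbf 1_{[0,\,\log y]}(u).
\]
Direct integration gives
\begin{gather*}
 I_+(f)=yz,\qquad I_-(f)=R,\qquad I_+(h)=y\log y,\qquad I_-(h)=z,\\
 f_g\star f_g=yF_{\tau_g},\qquad h_1\star h_1=yF_z,\qquad
 (f_g\star h_1)(u)=ye^{u/2}b_g(u).
\end{gather*}
By Lemma \ref{weil} (ii) and Lemma \ref{arch},
\begin{equation}\label{diag}
 \frac{Q(f,f)+Q(h,h)}{2y}\le z(R+\log y)+z(\Lo-\kappa n)
 +\frac n2\Big(\eta(z)+\sum_g\eta(\tau_g)\Big).
\end{equation}

We next bound $Q(f,h)=\sum_gW_g(f_g\star h_1)$ from below. The function
$f_g\star h_1$ vanishes on $(-\infty,0]$, so $a_g$ and $w_{g^{-1}}$ make no
contribution. By Lemma \ref{signs} (ii) and \eqref{bbounds}, the archimedean terms
satisfy
\begin{align*}
 n\mathcal A(f_1\star h_1)+\sum_gr_g\mathcal B(f_g\star h_1)
 &\le ny\int_0^\infty b(u)
 \Big(\frac{e^{u/2}}{4\sinh(u/2)}+\frac{e^{u/2}}{4\cosh(u/2)}\Big)du\\
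 &=ny\int_0^\infty b(u)\Big(1+\frac1{e^{2u}-1}\Big)du\le y\EE_1,
\end{align*}
because $\int b=\log^2y$ and $\int_0^\infty u(e^{2u}-1)^{-1}du=\pi^2/24$. Together
with \eqref{polar}, this yields
\begin{equation}\label{cross}
 \frac{Q(f,h)}y\ge z^2+R\log y-\EE_1
 -\sum_{\pp,m}(\log N\pp)\sum_gw_g(\pp^m)b_g(m\log N\pp).
\end{equation}

We split the last sum into three parts and use Lemma \ref{signs} (i) in each. The
terms with $m=1$ and $\pp$ admissible give $S$.

Suppose next that $m=1$ and that $\pp$ has degree one but is not admissible. Each
$\PP\mid\pp$ then has absolute ramification index $e\ge2$, so it divides the
different of $L/\QQ$ to order at least $e-1\ge\frac12e(\PP/\pp)$. Since
$\sum_{\PP\mid\pp}e(\PP/\pp)\log N\PP=|\GG|\log N\pp$, the sum of $|\GG|\log N\pp$
over these $\pp$ is at most $2\Lo$. They therefore contribute at most $\EE_2$.

In the remaining terms, $N\pp^m=p^j$ with $j\ge2$. For given $p$ and $j$, the
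corresponding values of $\log N\pp$ add up to at most $n_K\log p$. These terms
contribute at most $\EE_3$.

Now \eqref{keyineq} follows from \eqref{diag}, \eqref{cross}, and Lemma
\ref{weil} (i).
\end{proof}

\noindent{\it Remark}. If $\tau_g$ is supported on one element, then the weight has
Mellin transform $((y^s-1)/s)^2$, a kernel of the kind used in \cite{LO,LMO}. In
general the cut-offs $X_g$ may be of very different sizes. Lemma \ref{weil} (ii)
lets us treat them together. A dyadic decomposition would lose a factor
$\log(2|\GG|)$ in Theorem \ref{sumthm}.

\section{The least prime ideal}

In this section, $o(1)$ denotes a quantity which tends to $0$ as $d_L\to\infty$,
uniformly in all other data. We need three classical facts, all of them effective.
First, by Odlyzko's discriminant bound \cite{O},
\begin{equation}\label{odlyzko}
 \Lo\ge n\log22>3n\qquad\text{for $d_L$ sufficiently large.}
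\end{equation}
Second, Chebyshev's functions satisfy $\psi(t)-\vartheta(t)<1.4262\sqrt t$ for all
$t>0$ by \cite[Theorem 13]{RS}, and $\psi(t)-\vartheta(t)\sim\sqrt t$ by the prime
number theorem. Put
\[
 H(X)=\sum_p\sum_{j\ge2}(\log p)(\log X-j\log p)_+
 =\int_1^X\frac{\psi(t)-\vartheta(t)}t\,dt .
\]
Then $H(X)\sim2\sqrt X$ as $X\to\infty$. Since
$b(u)=(2\log y-u)_+-2(\log y-u)_+$ for $u\ge0$, the bounds \eqref{bbounds} give
\begin{equation}\label{E3}
 \EE_3\le nH\big(\max_gX_g\big)\qquad\text{and}\qquad
 \EE_3\le n\big(H(y^2)-2H(y)\big).
\end{equation}
Third, we have the Brun--Titchmarsh inequality \cite{MV}
\begin{equation}\label{BT}
 \pi(x+t)-\pi(x)\le\frac{2t}{\log t}\qquad(x>0,\ t>1).
\end{equation}

\subsection{All classes together: proof of Theorem \ref{sumthm}}

The case $L=\QQ$ is trivial, so let $n\ge2$. Write $P_g=P(\CC)$ for $g\in\CC$. These
numbers are finite by Chebotarev's theorem. By continuity, there is $y>1$ with
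\[
 \sum_g(P_g-y)_+=y(y-1).
\]
We take $\tau_g=(P_g/y-1)_+$. Then $\sum_g\tau_g=y-1$, in agreement with
\eqref{parameters}, and $X_g=\max(P_g,y)$. For each $g$, either $b_g$ vanishes
identically or $X_g=P_g$. Hence $S=0$ by \eqref{bbounds}. Moreover,
\begin{equation}\label{Pz}
 \mathscr P(L/K)=\sum_gP_g\le\sum_gX_g=(1+z)(|\GG|+z)\le(z+|\GG|)^2,
\end{equation}
so it suffices to bound $z$.

Let $k\ge|\GG|$ be an integer, and put $\tau=z/k$ and $v=\log(1+\tau)$. The
functions $\log(1+t)$ and $\eta(t)$ are concave and vanish at $0$. Therefore
\[
 \log y\le R\le kv\le z,\qquad
 \eta(z)\le\sum_g\eta(\tau_g)\le k\eta(\tau)\le k(v+1),
\]
and Theorem \ref{key} gives
\begin{equation}\label{reduced}
 (z-kv)^2\le z(\Lo-\kappa n)+nk(v+1)+2\Lo kv+\EE_1+\EE_3 .
\end{equation}

To prove \eqref{sumexplicit}, it is enough by \eqref{Pz} to show that
$z<2\Lo+4n$. Suppose otherwise, and take $k=n$. Then $\Lo/n\le\tau/2-2$, so
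$\tau\ge4$ and $y\ge9$. Thus $H(y)\ge(\log2)\log\frac94>\pi^2/24$. Also, for $t>0$,
\[
 \frac{e^t-1}{t^2}\ge\frac1t+\frac12+\frac t6+\frac{t^2}{24}
 \ge\frac1t+\frac t3+\frac13>1.48 .
\]
With $t=\frac12\log y$, this gives $\log^2y\le2.8524(\sqrt y-1)$. By \eqref{E3},
\begin{align*}
 \frac{\EE_1+\EE_3}n&\le\log^2y+H(y^2)-H(y)\\
 &\le2.8524(\sqrt y-1)+2.8524(y-\sqrt y)\le(\kappa+0.44)z .
\end{align*}
Dividing \eqref{reduced} by $n^2$, we obtain
\[
 (\tau-v)^2\le\Big(\frac\tau2-2\Big)(\tau+2v)+0.44\tau+v+1,
\]
that is,
\begin{equation}\label{quadratic}
 v^2-3(\tau-1)v+\tfrac12\tau^2+1.56\tau-1\le0 .
\end{equation}
As a polynomial in $v$, the left side is decreasing for $v\le\frac32(\tau-1)$. The
tangent to $\log(1+\tau)$ at $\tau=6$ gives $v\le\tau/7+1.09$, and this is less
than $\frac32(\tau-1)$ for $\tau\ge4$. Substituting $\tau/7+1.09$ for $v$, we find
that the left side of \eqref{quadratic} is at least
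\[
 \tfrac9{98}\tau^2-0.97\tau+3.4581 .
\]
This quadratic has negative discriminant, so it is positive. The contradiction
proves \eqref{sumexplicit}.

For \eqref{sumasymp}, note that $\Lo/|\GG|\ge3$ by \eqref{odlyzko}. In view of
\eqref{Pz}, we may assume that $z\ge\Lo$. Then $z$ is large, and \eqref{E3} gives
$\EE_1+\EE_3\le(2+o(1))nz\le\kappa nz$. We take $k=|\GG|$ in \eqref{reduced} and
divide by $kz$. Since $n\le\Lo\le z$, we get
\[
 \tau\le\frac{\Lo}{|\GG|}+5\log(1+\tau)+1 .
\]
This implies first that $\tau\ll\Lo/|\GG|$, and then that
$\tau\le\Lo/|\GG|+O(\log(\Lo/|\GG|))$. Now \eqref{sumasymp} follows from
\eqref{Pz}. \qed

\subsection{A single class: proof of Theorem \ref{mainthm}}

A conjugacy class of a non-trivial group contains at most half of the elements.
Hence $|\CC|\le n/2$ whenever $L\ne\QQ$, and Theorem \ref{mainthm} is a special
case of the next result.

\begin{theorem}\label{setthm}
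Let $\DD\subset\GG$ be a non-empty union of conjugacy classes with
$|\DD|\le n_L/2$. If $d_L$ exceeds an absolute, effectively computable constant,
then there is an admissible prime $\pp$ with $\sigma_\pp\subset\DD$ and
$N\pp\le(\log d_L)^2/|\DD|$.
\end{theorem}

To absorb the secondary terms in Theorem \ref{key}, we let the weight run slightly
past the range which is assumed to be free of primes, and we bound the excess by
\eqref{BT}. This device is taken from Carneiro, Milinovich, and Soundararajan
\cite{CMS}; see also \cite{CMQR}. It is effective when $n$ is small. When $n$ is
large, the saving comes instead from the inequality $\kappa>2$.

\begin{proof}
Put
\[
 M=|\DD|,\qquad\mu=\frac Mn\le\frac12,\qquad x=\frac{\Lo^2}M,\qquad
 \delta=\frac\mu9,\qquad X=(1+\delta)x .
\]
Suppose that no admissible prime with $\sigma_\pp\subset\DD$ has norm at most $x$.
By \eqref{odlyzko}, we have $\Lo\ge6M$. Define $z>0$ by
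\begin{equation}\label{defz}
 (z+1)(z+M)=MX=(1+\delta)\Lo^2 .
\end{equation}
Let $\tau=z/M$, and take $\tau_g=\tau$ for $g\in\DD$ and $\tau_g=0$ otherwise. This
agrees with \eqref{parameters}. We have $R=M\log(1+\tau)$, and $X_g=X$ for
$g\in\DD$.

From \eqref{defz}, we have $z+1\le\Lo\sqrt{1+\delta}\le z+\frac12(M+1)$. As
$\delta\le\frac1{18}$, we also have $1+0.054\mu\le\sqrt{1+\delta}\le1.03$. It
follows that
\begin{equation}\label{zbounds}
 z\ge\Lo+0.054\mu\Lo-\frac{M+1}2\ge\frac{11}{12}\Lo-\frac12,
 \qquad 6\le1+\tau\le\frac{1.2\Lo}M .
\end{equation}
In particular, $z\asymp\Lo$.

We now estimate the terms in \eqref{keyineq}. Only primes with $x<N\pp\le X$
contribute to $S$, and there are at most $n_K$ of each norm. Note that
$\delta x=\Lo^2/(9n)\ge\Lo/3$ and $X\le2\Lo^2$. By \eqref{bbounds} and \eqref{BT},
\begin{align*}
 S&\le n\sum_{x<p\le X}(\log p)\log\frac Xp
 \le\frac{n\log X}x\int_0^{\delta x}\big(\pi(x+t)-\pi(x)\big)\,dt\\
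 &\le(1+o(1))\frac{\log X}{\log\delta x}\,n\delta^2x
 \le\Big(\frac2{81}+o(1)\Big)\mu\Lo^2 .
\end{align*}
Since $\frac2{81}\cdot\frac{12}{11}<0.027$, we get $S/z\le0.027\mu\Lo$ for large
$d_L$.

Next, $X\ge6\Lo$ and $X/z^2=(1+1/z)(1/M+1/z)$. Hence \eqref{E3} gives
\[
 \frac{\EE_3}z\le\Big(\frac2{\sqrt M}+o(1)\Big)n .
\]
Finally, $\EE_1/z=o(n)$, $\eta(z)/z=o(1)$, and $\EE_2/z\ll\log\Lo$.

The left side of \eqref{keyineq} is at least $z(z-R-\log y)$. We divide by $z$,
and insert these estimates and the first lower bound in \eqref{zbounds}. The terms
$\Lo$ on the two sides cancel, leaving
\begin{equation}\label{final}
\begin{split}
 \kappa n+0.027\mu\Lo\le{}& M\Big(\frac12+\log(1+\tau)\Big)\\
 &+n\Big(\frac{\eta(\tau)}{2\tau}+\frac2{\sqrt M}+o(1)\Big)+O(\log\Lo).
\end{split}
\end{equation}
There are two cases.

\smallskip
\noindent{\it Small sets: $M\le\log\Lo$.}
Here $\tau\gg\Lo/\log\Lo$, so $\eta(\tau)/\tau=o(1)$. The right side of
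\eqref{final} is thus at most $(2+o(1))n+O(\log^2\Lo)$.

\smallskip
\noindent{\it Large sets: $M>\log\Lo$.}
Here $2/\sqrt M=o(1)$. By concavity and \eqref{zbounds},
$\eta(\tau)/(2\tau)\le\eta(5)/10<0.271$. Using \eqref{zbounds} again, and
$\log t\le t-1$, we have
\[
 \log(1+\tau)\le\log\frac{48}\mu+\log\frac{\mu\Lo}{40M}
 \le\log\frac{48}\mu-1+\frac{\mu\Lo}{40M}.
\]
The function $\mu(\log(48/\mu)-\frac12)$ is increasing on $(0,\frac12]$, and its
value at $\frac12$ is less than $2.033$. Therefore
\[
 M\Big(\frac12+\log(1+\tau)\Big)\le2.033n+0.025\mu\Lo .
\]
The right side of \eqref{final} is thus at most
$(2.304+o(1))n+0.025\mu\Lo+O(\log\Lo)$.

\smallskip
As $\kappa>2.415$, in both cases we obtain, for large $d_L$,
\[
 0.1n+0.002\mu\Lo\ll\log^2\Lo .
\]
But $\mu\ge1/n$, so the left side is $\gg n+\Lo/n\ge2\sqrt{\Lo}$. This is a
contradiction when $d_L$ is sufficiently large.
\end{proof}

\subsection{Lower bounds: proof of Theorem \ref{lowerthm}}

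(i) The numbers $P(\CC)$ are $q-1$ distinct primes. By the prime number theorem,
their sum is at least $(\frac12+o(1))q^2\log q$. Since $\Lo=(q-2)\log q$, the claim
follows.

(ii) Let $q\equiv3\pmod4$ be a large prime, let $K=\QQ(i)$, and let $L$ be the ring
class field of $\ZZ[qi]$. Artin reciprocity identifies $\GG$ with
\[
 (\ZZ[i]/q\ZZ[i])^\times\big/\big\langle(\ZZ/q\ZZ)^\times,\,i\big\rangle,
\]
the symbol of a prime $(\beta)$ being the image of $\beta$. This group has order
$(q+1)/2$, and each of its non-trivial characters has conductor $q\ZZ[i]$. Hence
$\Lo=|\GG|\log4+2(|\GG|-1)\log q\sim q\log q$.

Consider the Gaussian integers $\alpha=a+bi\ne1+i$, where $a$ and $b$ are positive,
odd, and coprime. They have positive density in $\ZZ[i]$. So there is an absolute
constant $c_1$ such that, for every $M\ge1$, we can choose $M$ of them with
$|\alpha|^2\le c_1M$. Assume that $c_1M<q$, and let $\DD$ be the set of their
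images in $\GG$.

Suppose that $\beta$ is prime to $q$, has the same image as a chosen $\alpha$, and
satisfies $|\alpha||\beta|<q$. After multiplying $\beta$ by a unit, we have
$\beta\equiv r\alpha\pmod q$ for some $r\in\ZZ$. The imaginary part of
$\beta\overline\alpha$ is then divisible by $q$, so it vanishes. Since $a$ and $b$
are coprime, this forces $\beta\in\ZZ\alpha$.

In particular, the chosen elements have distinct images, and so $|\DD|=M$.
Moreover, such a $\beta$ cannot be prime, because $\alpha$ is the product of $1+i$
and a non-unit. Every prime $(\beta)$ with symbol in $\DD$ therefore satisfies
\[
 N(\beta)\ge\frac{q^2}{c_1M}\gg\frac{\Lo^2}{M\log^2\Lo},
\]
which completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AK} J.-H. Ahn and S.-H. Kwon, \emph{An explicit upper bound for the least
prime ideal in the Chebotarev density theorem}, Ann. Inst. Fourier \textbf{69}
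(2019), 1411--1458.

\bibitem{BS} E. Bach and J. Sorenson, \emph{Explicit bounds for primes in residue
classes}, Math. Comp. \textbf{65} (1996), 1717--1735.

\bibitem{Be} J. Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de
Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 579--632.

\bibitem{CMQR} E. Carneiro, M. B. Milinovich, E. Quesada-Herrera, and A. P. Ramos,
\emph{Fourier optimization, the least quadratic non-residue, and the least prime in
an arithmetic progression}, Math. Comp.

\bibitem{CMS} E. Carneiro, M. B. Milinovich, and K. Soundararajan, \emph{Fourier
optimization and prime gaps}, Comment. Math. Helv. \textbf{94} (2019), 533--568.

\bibitem{F} A. Fiori, \emph{Lower bounds for the least prime in Chebotarev},
Algebra Number Theory \textbf{13} (2019); arXiv:1810.09566.

\bibitem{FJ} D. Fiorilli and F. Jouve, \emph{Distribution of Frobenius elements in
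families of Galois extensions}, J. Inst. Math. Jussieu \textbf{23} (2024).

\bibitem{GM} L. Greni\'e and G. Molteni, \emph{Conditional upper bound for the
$k$-th prime ideal with given Artin symbol}, arXiv:1906.01994.

\bibitem{KNW} H. Kadiri, N. Ng, and P.-J. Wong, \emph{The least prime ideal in the
Chebotarev density theorem}, Proc. Amer. Math. Soc. \textbf{147} (2019);
arXiv:1902.08640.

\bibitem{KW} H. Kadiri and P.-J. Wong, \emph{Primes in the Chebotarev density
theorem for all number fields}, arXiv:2105.14181.

\bibitem{LMO} J. C. Lagarias, H. L. Montgomery, and A. M. Odlyzko, \emph{A bound
for the least prime ideal in the Chebotarev density theorem}, Invent. Math.
\textbf{54} (1979), 271--296.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the
Chebotarev density theorem}, in Algebraic Number Fields, Academic Press, 1977,
409--464.

\bibitem{LLS} Y. Lamzouri, X. Li, and K. Soundararajan, \emph{Conditional bounds
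for the least quadratic non-residue and related problems}, Math. Comp. \textbf{84}
(2015), 2391--2412.

\bibitem{L1} B. Liu, \emph{An alternative proof of the extended Riemann hypothesis
for Dedekind zeta functions}, preprint (2026), arXiv:2612.21460.

\bibitem{L2} B. Liu, \emph{Two alternative proofs of Artin holomorphy and the
extended Riemann hypothesis, with applications}, preprint (2026),
arXiv:2612.28560.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve},
Mathematika \textbf{20} (1973), 119--134.

\bibitem{MMS} M. R. Murty, V. K. Murty, and N. Saradha, \emph{Modular forms and the
Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988), 253--281.

\bibitem{O} A. M. Odlyzko, \emph{Lower bounds for discriminants of number fields.
II}, T\^ohoku Math. J. \textbf{29} (1977), 209--216.

\bibitem{P} G. Poitou, \emph{Sur les petits discriminants}, S\'eminaire
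Delange--Pisot--Poitou \textbf{18} (1976/77), expos\'e 6.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some
functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

\bibitem{Sa} N. T. Sardari, \emph{The least prime ideal in a given ideal class},
arXiv:1802.06193.

\bibitem{Se} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67,
Springer, 1979.

\bibitem{W} A. Weil, \emph{Sur les formules explicites de la th\'eorie des
nombres}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 3--18.

\bibitem{Z} A. Zaman, \emph{Bounding the least prime ideal in the Chebotarev
density theorem}, Funct. Approx. Comment. Math. \textbf{57} (2017), 115--142.

\end{thebibliography}

\end{document}
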